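# A short proof of the Abidi–Zhang theorem on axisymmetric inhomogeneous Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the blow-up criterion, global existence theorem and decay estimates of Abidi and Zhang for axisymmetric, swirl-free flows with variable density. The main new ingredient is the elementary inequality $\|u\|_\infty^2\le C\|u\|_2\|\nabla(\omega/r)\|_2$. It reduces the estimate of the convection term to one line.

## 1. Introduction

Consider, on $\mathbb R^3$,
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)=\Delta u-\nabla\Pi,\qquad \operatorname{div}u=0. \tag{1.1}
$$
In cylindrical coordinates, $u$ is *axisymmetric without swirl* if $u=u^r(r,z)e_r+u^z(r,z)e_z$. Then $\operatorname{curl}u=\omega e_\theta$. Put $\Gamma=\omega/r$ and $a=1/\rho-1$. We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm, $\|\cdot\|=\|\cdot\|_2$, $\langle t\rangle=1+t$, and
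$$
E=\int\rho|u|^2,\qquad X=\|\nabla u\|^2,\qquad D=\|u_t\|^2+\|\nabla^2u\|^2+\|\nabla\Pi\|^2,\qquad B=\|a/r\|_\infty .
$$
Differential inequalities and bounds on $D$ are meant for almost every time.

**Theorem.** *Let $\rho_0$ be axisymmetric, with $0<m\le\rho_0\le M$ and $a_0/r\in L^\infty$. Let $u_0\in H^1$ be divergence free and axisymmetric without swirl, with $\Gamma_0\in L^2$. Set*
$$
\mathcal G_0=\exp\big(C\|u_0\|^2(1+\|u_0\|^6)\big)\big(\|u_0\|_{H^1}^2+\|u_0^r/r\|^2+2\|\Gamma_0\|^2\big).
$$
*Here and in (2), $C$ denotes sufficiently large constants depending only on $m,M$.*

**(1)** *There is a unique maximal solution on an interval $[0,T^*)$ such that, for every $T<T^*$,*
$$
\begin{gathered}
\rho\in L^\infty((0,T)\times\mathbb R^3),\qquad u\in C([0,T];H^1),\qquad \nabla u\in L^2(0,T;H^1),\\
\sup_{0<t\le T}t\langle t\rangle D(t)+\int_0^Tt\langle t\rangle\|\nabla u_t\|^2\,dt<\infty .
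\end{gathered} \tag{1.2}
$$
*It is axisymmetric without swirl. If $T^*<\infty$, then $\lim_{t\to T^*}B(t)=\infty$.*

**(2)** *If $B(0)\le\varepsilon_0:=\exp(-C(1+\mathcal G_0^4))$, then $T^*=\infty$, $\ \sup_tB(t)\le\varepsilon_0^{-1}B(0)$, and*
$$
\sup_{t\ge0}\big(\|u\|_{H^1}^2+\|u^r/r\|^2\big)+\int_0^\infty(X+D)\,dt\le C\mathcal G_0 . \tag{1.3}
$$

**(3)** *Suppose in addition that $a_0\in L^2$ and $u_0\in L^p$ with $1\le p<2$. Let $\beta=\frac34(\frac2p-1)$. Then, with $C$ depending on the data,*
$$
\|u(t)\|^2\le C\langle t\rangle^{-2\beta},\qquad X(t)\le C\langle t\rangle^{-1-2\beta},\qquad D(t)\le Ct^{-1}\langle t\rangle^{-1-2\beta}.
$$

This is Theorem 1.1 of Abidi and Zhang [1], with an explicit threshold $\varepsilon_0$ and with $a_0\in L^2$ assumed only in (3).

### Previous proofs

For constant density, global regularity is due to Ladyzhenskaya [6] and Ukhovskii–Yudovich [12]; see also [7]. It rests on the $L^2$ estimate for $\Gamma$. For variable density, that estimate is coupled to the $H^1$ estimate for $u$, and the main difficulty is to bound $\|u\cdot\nabla u\|$.

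In [1] this is done component by component, near and away from the axis. The tools are a weighted Ladyzhenskaya inequality, a Sobolev–Hardy inequality, $A_p$ weights, and Riesz-transform formulas for $u^r/r$. A Lorentz-space estimate for $u^r/r$ then controls the density.

The most streamlined treatment I know is that of Chen, Fang and Zhang [2], who also allow a small swirl and give a scale-invariant smallness condition. It retains the splitting at a distance from the axis and the singular-integral estimates for $u^r/r$.

### What is new

* Lemma 1 below replaces all these estimates of the convection term. Its proof uses only an interior estimate for the Laplacian and Sobolev's inequality. Related bounds for the velocity, involving other norms of the vorticity, appear in [4, 8].
* About $u^r/r$ we use only the pointwise bound $|u^r/r|\le|\nabla u|$.
* The energy decay is proved for all $p\in[1,2)$ at once, without higher-order estimates. In [1] it uses weighted second-derivative bounds, and a logarithmic loss at $p=1$ has to be removed afterwards.

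The argument in [1] for the blow-up criterion shows that $B$ cannot stay bounded, that is, $\limsup B=\infty$. The statement there asserts a limit. **Sections 2–5 prove the theorem with $\limsup$**, and are the part to compare with earlier proofs. Section 6 adds an argument giving the true limit; nothing else depends on it.

Apart from textbook inequalities, we quote only the general local existence and uniqueness theorem of [10], on which [1] and [2] also rely. Section 6 also uses the weighted $L^2$ bound for Riesz transforms.

## 2. Standard local theory

In Sections 2–4, constants depend only on $m,M$. We assume $u_0\ne0$, the other case being trivial.

Let $\dot u=u_t+u\cdot\nabla u$. The density stays in $[m,M]$. The decomposition $\rho\dot u=\Delta u-\nabla\Pi$ is orthogonal in $L^2$, so $D=\|u_t\|^2+\|\rho\dot u\|^2$. Testing it with $u$ gives
$$
E'=-2X,\qquad\text{hence}\qquad \|u(t)\|^2+\int_0^tX\le C\|u_0\|^2. \tag{2.1}
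$$
Testing with $u_t$ gives $X'=-2\int\rho\dot u\cdot u_t=\int\rho(|u\cdot\nabla u|^2-|\dot u|^2-|u_t|^2)$. Thus, for some $c_0>0$,
$$
X'+c_0D\le M\|u\|_\infty^2X. \tag{2.2}
$$
By the Gagliardo–Nirenberg inequalities, $q:=\|u\|_\infty+\|\nabla u\|_3\le C(XD)^{1/4}$. Young's inequality then yields
$$
X'+\tfrac{c_0}2D\le CX^3,\qquad D\le C(\|u_t\|^2+X^3). \tag{2.3}
$$

**Local theorem** (Paicu–Zhang–Zhang [10, Theorem 1.2, Remarks 1.1 and 2.1]). *For $m\le\rho_0\le M$ and divergence-free $u_0\in H^1$, with no symmetry assumed, (1.1) has a unique local solution in the class (1.2). It is a limit of smooth solutions with mollified data. There is $c_1>0$ such that $T^*>\tau$ whenever $\tau X(0)^2\le c_1$.*

We use the estimates of [10] in scale-invariant form. After decreasing $c_1$ if necessary, $\tau X(0)^2\le c_1$ implies
$$
\sup_{0<t\le\tau}(X+tD)\le CX(0),\qquad \int_0^\tau\|\nabla u\|_\infty\,dt\le C\big(\tau X(0)^2\big)^{1/4}. \tag{2.4}
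$$

For completeness we recall the derivation, which it suffices to give for smooth solutions. By (2.3), $X\le2X(0)$ on $[0,\tau]$ and $\int_0^\tau D\le CX(0)$. Hence $\int_0^\tau q^2\le C$. Differentiating the momentum equation in time and testing with $u_t$ gives
$$
\frac12\frac d{dt}\int\rho|u_t|^2+\|\nabla u_t\|^2=-\int\rho u\cdot\nabla(\dot u\cdot u_t)-\int\rho(u_t\cdot\nabla u)\cdot u_t\le\frac12\|\nabla u_t\|^2+Cq^2D,
$$
where we used $\|\nabla\dot u\|\le\|\nabla u_t\|+CqD^{1/2}$. Multiply by $t$, and use (2.3) and Gronwall's lemma. This bounds $\sup tD$, $\int_0^\tau t\|\nabla u_t\|^2$ and $\int_0^\tau t\|\nabla\dot u\|^2$ by $CX(0)$. Finally, the Stokes estimate $\|\nabla^2u\|_6\le C\|\rho\dot u\|_6$ gives
$$
\|\nabla u\|_\infty\le C\|\nabla u\|_6^{1/2}\|\nabla^2u\|_6^{1/2}\le Ct^{-1/4}D^{1/4}\big(t\|\nabla\dot u\|^2\big)^{1/4}.
$$
Hölder's inequality in time completes (2.4).

We record three consequences.

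**Continuation and symmetry.** If $T^*<\infty$, then $X(t)\to\infty$ as $t\to T^*$. By uniqueness, the solution inherits invariance under rotations about the axis and reflections in planes containing it. So it stays axisymmetric without swirl.

**Transport.** By (2.4), $u$ has a volume-preserving Lipschitz flow. Along its trajectories $a$ is constant, and $|\frac d{dt}\log r|=|u^r/r|\le\|\nabla u\|_\infty$. Therefore
$$
B(t)\le B(s)\exp\Big|\int_s^t\|\nabla u\|_\infty\Big|\qquad(0\le s,t<T^*). \tag{2.5}
$$
In particular, $B$ is finite and continuous on $[0,T^*)$.

**Large times** (Leray's argument). Let $T_1=8E(0)^2/c_1$, and suppose $T_1\le t<T^*$. By (2.1), some $s\in[t/4,t/2]$ has $X(s)\le2E(t/4)/t$. Then $2tX(s)^2\le c_1T_1/t$, so we may apply (2.4) from time $s$ with $\tau=2t$. We obtain $T^*>2t$ and
$$
\sup_{[t,2t]}\,(tX+t^2D)\le CE(t/4),\qquad \int_t^{2t}\|\nabla u\|_\infty\le C(T_1/t)^{1/4}. \tag{2.6}
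$$

## 3. Two lemmas

Let $U_\ell$ be the ball of radius $\ell$ centred at a point $x$ whose distance from the axis is $r$. For every axisymmetric function $\phi\ge0$,
$$
\int_{U_\ell}\phi\le\frac{2\ell}{r+\ell}\int_{\mathbb R^3}\phi . \tag{3.1}
$$
This is trivial if $\ell\ge r$. If $\ell<r$, the ball lies in a wedge about the axis of angle $2\arcsin(\ell/r)\le\pi\ell/r$, which gives (3.1).

**Lemma 1.** *Let $u\in H^2$ be divergence free and axisymmetric without swirl, with $\Gamma\in H^1$. Then*
$$
\|u\|_\infty^2\le C\|u\|\,\|\nabla\Gamma\|.
$$

*Proof.* Interior regularity for the Laplacian and the embedding $H^2\subset C^0$ give, after scaling,
$$
|u(x)|^2\le C\ell^{-3}\int_{U_\ell}|u|^2+C\ell\int_{U_\ell}|\Delta u|^2 .
$$
We have
$$
-\Delta u=\operatorname{curl}(\Gamma\,re_\theta)=r\,\nabla\Gamma\times e_\theta+2\Gamma e_z .
$$
On $U_\ell$ the distance to the axis is at most $r+\ell$. Also $\int_{U_\ell}\Gamma^2\le C\ell^2\|\Gamma\|_6^2\le C\ell^2\|\nabla\Gamma\|^2$. Applying (3.1) to $|u|^2$ and $|\nabla\Gamma|^2$, we find
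$$
|u(x)|^2\le C\big(V^{-1}\|u\|^2+V\|\nabla\Gamma\|^2\big),\qquad V=\ell^2(r+\ell). \tag{3.2}
$$
As $\ell$ varies, $V$ takes every positive value. Minimize over $V$. ∎

Next we view the momentum equation as the constant-density equation with a force:
$$
\dot u=\Delta u-\nabla\Pi+f,\qquad f=a\,\rho\dot u,\qquad \|f/r\|^2\le B^2D. \tag{3.3}
$$
The second lemma is the classical $\Gamma$ estimate for this equation; compare [1, 2]. We truncate the weight $1/r$ so that the computation is valid directly in the class (1.2).

**Lemma 2.** *For $t<T^*$,*
$$
\int_0^t\|\nabla\Gamma\|^2\le\|\Gamma_0\|^2+4\int_0^tB^2D .
$$

*Proof.* For $\eta>0$ put
$$
R=\max(r,\eta),\quad g=\frac\omega R,\quad h=\Big(|\nabla g|^2+\mathbf 1_{r<\eta}\frac{g^2}{r^2}\Big)^{1/2},\quad G=\|g\|^2,\quad H=\|h\|^2 .
$$
Since $|\nabla(\omega e_\theta)|^2=|\nabla\omega|^2+\Gamma^2$, we have $G\le\|\Gamma\|^2\le D$, and $H$ is integrable in time. The curl of (3.3) is
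$$
\Big(\omega_t+u\cdot\nabla\omega-\frac{u^r}r\omega\Big)e_\theta-\Delta(\omega e_\theta)=\operatorname{curl}f .
$$
This holds in $L^2_tH^{-1}$, so we may test it with $\varphi=\omega e_\theta/R^2\in L^2_tH^1$. The viscous term is
$$
\int\Big(\nabla(Rg)\cdot\nabla(g/R)+\frac{g^2}{r^2}\Big)=\int\Big(|\nabla g|^2-g^2\frac{|\nabla R|^2}{R^2}+\frac{g^2}{r^2}\Big)=H.
$$
The transport term equals $\int_{r>\eta}g^2u^r/r$, which cancels the stretching term on $\{r>\eta\}$. Thus
$$
\tfrac12G'+H=\int_{r<\eta}\frac{u^r}rg^2+\int f\cdot\operatorname{curl}\varphi .
$$
We have $\|g\|_{L^2(r<\eta)}\le\eta H^{1/2}$ and $\|g\|_6\le CH^{1/2}$. So the first integral is at most
$$
\|u\|_6\,\|h\|\,\|g\|_{L^3(r<\eta)}\le C(\eta X)^{1/2}H.
$$
Off the axis, $\operatorname{curl}(e_\theta/r)=0$ and $\operatorname{curl}e_\theta=e_z/r$. Hence $|\operatorname{curl}\varphi|\le\sqrt2\,h/R$, and the second integral is at most $H/4+2\|f/R\|^2$. Consequently, for an absolute constant $c_2>0$,
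$$
G'+H\le4\|f/R\|^2\qquad\text{whenever }\eta X\le c_2 . \tag{3.4}
$$
Since $X$ is bounded on $[0,t]$, this applies there for all small $\eta$. Integrate, use (3.3), and let $\eta\to0$. Then $g\to\Gamma$ in $L^2_tL^2$, and weak lower semicontinuity gives the lemma. ∎

## 4. Continuation and global existence

**Proposition 3.** *If $K>0$, $t<T^*$, and $B\le K$ on $[0,t]$, then*
$$
X(t)+\int_0^tD\le C\big(X(0)+K^{-2}\|\Gamma_0\|^2\big)\exp\big(CK^2\|u_0\|^4\big). \tag{4.1}
$$

*Proof.* By (2.1), (2.2) and Lemma 1,
$$
X'+c_0D\le C\|u_0\|\,\|\nabla\Gamma\|\,X\le\frac{c_0}{8K^2}\|\nabla\Gamma\|^2+CK^2\|u_0\|^2X^2 .
$$
Integrating and inserting Lemma 2 gives
$$
X(t)+\frac{c_0}2\int_0^tD\le X(0)+\frac{c_0}{8K^2}\|\Gamma_0\|^2+CK^2\|u_0\|^2\int_0^tX^2 .
$$
Since $\int_0^tX\le C\|u_0\|^2$, Gronwall's lemma gives (4.1). ∎

If $T^*<\infty$, then $X$ is unbounded, so $B$ is unbounded by Proposition 3. This proves (1) with $\limsup$.

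**Proof of (2).** Suppose $B\le1$ on $[0,T]$, where $T<T^*$. Proposition 3 with $K=1$ gives
$$
\sup_{[0,T]}X+\int_0^TD\le C\mathcal G_0 . \tag{4.2}
$$
Divide $[0,\min(T,T_1)]$ into intervals of length at most $c\,\mathcal G_0^{-2}$, so that (2.4) applies on each. Since $T_1\le C\mathcal G_0^2$, at most $C(1+\mathcal G_0^4)$ intervals are needed. After time $T_1$, sum (2.6) over $t=2^jT_1$, $j\ge0$. We obtain
$$
\int_0^T\|\nabla u\|_\infty\le L:=C(1+\mathcal G_0^4).
$$
By (2.5), $B\le e^LB(0)$ on $[0,T]$.

Choose the constant in $\varepsilon_0$ so that $\varepsilon_0\le\frac12e^{-L}$. Then the bound $B\le1$ improves to $B\le\frac12$, and by continuity it holds on all of $[0,T^*)$. Hence $T^*=\infty$, and $B\le e^LB(0)$ for all time. Finally, (1.3) follows from (4.2), (2.1) and $|u^r/r|\le|\nabla u|$. ∎

## 5. Decay

Constants may now depend on the data. We apply Schonbek's Fourier splitting [11], using the Duhamel formula for the momentum instead of the velocity. This formula is used in two dimensions in [9].

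Let $P$ be the Leray projection, and put $w=P((\rho-1)u)$ and $v=P(\rho u)=u+w$. By (1.1),
$$
v_t-\Delta v=-\Delta w-P\operatorname{div}(\rho u\otimes u).
$$
The norm $\|\rho-1\|$ is conserved and finite, so $|\hat w|\le C\|\rho-1\|\,\|u\|\le C$. Since $\int_0^t|\xi|^2e^{-(t-s)|\xi|^2}ds\le1$, Duhamel's formula gives
$$
|\hat u(t,\xi)|\le|\hat u_0(\xi)|+C+C|\xi|\,I(t),\qquad I(t)=\int_0^tE. \tag{5.1}
$$

Let $S=\{\xi:|\xi|^2\le3M/(2\langle t\rangle)\}$. By Plancherel's theorem,
$$
E'=-2X\le-\frac3{\langle t\rangle}E+\frac C{\langle t\rangle}\int_S|\hat u|^2 .
$$
The Hölder and Hausdorff–Young inequalities give $\int_S|\hat u_0|^2\le C\langle t\rangle^{-2\beta}\|u_0\|_p^2$. Using (5.1) and $2\beta\le3/2$, we get
$$
\big(\langle t\rangle^3E\big)'\le C\langle t\rangle^2\big(\langle t\rangle^{-2\beta}+\langle t\rangle^{-5/2}I^2\big).
$$
As $I$ is nondecreasing, integration yields
$$
E(t)\le C\langle t\rangle^{-2\beta}+C\langle t\rangle^{-5/2}I(t)^2. \tag{5.2}
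$$
The bound $I\le E(0)t$ gives $E\le C\langle t\rangle^{-\min(2\beta,1/2)}$. If $2\beta>1/2$, this implies $I\le C\langle t\rangle^{1/2}$, and we apply (5.2) again. In both cases $E\le C\langle t\rangle^{-2\beta}$.

The bounds on $X$ and $D$ follow from (2.6) for $t\ge\max(1,T_1)$, and from (1.2) for smaller $t$. This proves (3). ∎

## 6. From the upper limit to the limit

It remains to exclude the possibility that $T:=T^*<\infty$ while $B(t_n)\le K$ along a sequence $t_n\uparrow T$. Suppose this happens. We show that particles move too little near time $T$ for $a$ to be large near the axis. We then use (3.4) with a fixed small $\eta$ to bound $X$.

We work on $J=[T-\tau,T)$ with $\tau$ small, so that $X\ge1$ on $J$ and $\int_JX<1$. Constants may depend on the solution and on $K$, but not on $\tau$.

**Step 1: the density near the axis.** Following Foias, Guillopé and Temam [5], divide the first inequality of (2.3) by $X^2$. This shows that $F=X+D/X^2$ satisfies $\int_JF\le C$. Note that $X\le F$ and $D\le F^3$.

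By (3.1), $\|\nabla u\|_{L^2(U_\ell)}\le C(\ell/r)^{4/9}X^{1/2}$. By Sobolev's inequality, the same norm is at most $C\ell D^{1/2}$. Splitting the bound $|u(x)|\le C\int|x-y|^{-2}|\nabla u(y)|\,dy$ into dyadic shells gives
$$
|u(x)|\le C\sum_{\ell\in2^{\mathbb Z}}\min\big(r^{-4/9}\ell^{-1/18}F^{1/2},\ \ell^{1/2}F^{3/2}\big)\le Cr^{-2/5}F^{3/5}.
$$
Along a trajectory, $r^{7/5}$ therefore varies on $J$ by at most $C\int_JF^{3/5}\le C\tau^{2/5}$. So $r$ varies by at most $C\tau^{2/7}$. Follow each trajectory to a time $t_n\in J$, where $|a|\le Kr$. As $a$ is transported and bounded,
$$
|a|\le C\big(\min(r,1)+\tau^{2/7}\big)\quad\text{on }J. \tag{6.1}
$$

**Step 2: the force.** Use the notation of the proof of Lemma 2, with
$$
\eta=\tau^4,\qquad \sigma=\tfrac{199}{200},\qquad \mu=\tau^{2/7}\eta^{\sigma-1}.
$$
Then $\mu^4=\tau^{186/175}=o(\tau)$.

Put $\|\psi\|_*=\|R^{-\sigma}\psi\|$. Since $0<2\sigma<2$, the bounded weight $R^{-2\sigma}$ belongs to the Muckenhoupt class $A_2$. By scaling, its $A_2$ constant is independent of $\eta$. Riesz transforms are bounded on $L^2$ with an $A_2$ weight, with norm controlled by that constant [3]. Thus $P$ and the map $\omega e_\theta\mapsto\nabla u$ are bounded for $\|\cdot\|_*$, uniformly in $\eta$.

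From (3.3) and (6.1),
$$
\dot u=\Delta u+(\mathrm{Id}-P)(u\cdot\nabla u)+Pf,\qquad \|f\|_*\le C\|\dot u\|+C\tau^{2/7}\|\dot u\|_* .
$$
For small $\tau$ the last term can be absorbed, so
$$
\|\dot u\|_*^2\le C\big(D+\|\Delta u\|_*^2+\|u\|_\infty^2\|\omega\|_*^2\big).
$$
Here $\|\omega\|_*^2\le X+G$, because $R^{-2\sigma}\le1+R^{-2}$. Moreover, $-\Delta u=\operatorname{curl}(Rge_\theta)$ gives
$$
|\Delta u|\le\sqrt2\,Rh+2|g|. \tag{6.2}
$$
Hölder's and Sobolev's inequalities on horizontal planes give $\int_{r<1}r^{-2\sigma}g^2\le C(G+H)$. Using (6.2) on $\{r<1\}$ and recalling $G\le D$, we get $\|\Delta u\|_*^2\le C(D+H)$.

Finally, (6.1) and $R^{-1}\le\eta^{\sigma-1}R^{-\sigma}$ yield
$$
\|f/R\|^2\le CD+C\mu^2\|\dot u\|_*^2\le CD+C\mu^2\big(H+\|u\|_\infty^2(X+G)\big). \tag{6.3}
$$

**Step 3: a differential inequality.** Consider times in $J$ at which $\eta X\le c_2$. Let $Y=\Lambda X+G$, where $\Lambda\ge1$ is a large constant, and let $W=X+\mu^2Y$. For small $\tau$, (2.2), (3.4) and (6.3) give
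$$
Y'+\tfrac12H\le C\|u\|_\infty^2W .
$$
Repeat the proof of Lemma 1 using (6.2) and $R\le r+\eta$. It gives (3.2) with $H$ in place of $\|\nabla\Gamma\|^2$ and one extra term, $C\ell\eta^2H\le CV^{1/3}\eta^2H$. Taking $V=H^{-1/2}$, we find
$$
\|u\|_\infty^2\le C\big(H^{1/2}+\eta^2H^{5/6}\big).
$$
Since $G\le\eta^{-2}X$, we have $\eta^3W\le C$. Young's inequality now gives
$$
Y'+\tfrac14H\le C(W^2+\eta^{12}W^6)\le CW^2\le CXY+C\mu^4Y^2 .
$$
Integration by parts gives $G=-\int g\,r\partial_rg\le(XH)^{1/2}$. Hence $H\ge Y^2/(2X)-\Lambda^2X$. Substituting this and dividing by $Y^2$, we obtain
$$
\Big(\frac1Y\Big)'+CX\,\frac1Y\ge\frac1{8X}-C\mu^4 . \tag{6.4}
$$

**Step 4: conclusion.** Let $t_0$ maximize $t\mapsto\int_{T-\tau}^tX-t/\tau$ on $[T-\tau,T]$. Since $\int_JX<1$, we have $t_0<T$. For $t\in[t_0,T)$, maximality gives $\int_{t_0}^tX\le(t-t_0)/\tau$. By continuity of $X$ and the Cauchy–Schwarz inequality,
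$$
X(t_0)\le\frac1\tau,\qquad \int_{t_0}^t\frac1X\ge\tau(t-t_0).
$$
In particular, $\eta X(t_0)<c_2$ for small $\tau$.

As long as $\eta X\le c_2$ on $[t_0,t]$, we may integrate (6.4). Its integrating factor lies between $1$ and $e^C$, and $\mu^4=o(\tau)$. Hence
$$
\frac1{X(t)}\ge\frac1{Y(t)}\ge c\,\tau(t-t_0).
$$
Also, (2.3) gives $(1/X)'\ge-CX$, so
$$
\frac1{X(t)}\ge\tau-\frac{C(t-t_0)}\tau .
$$
Use the second bound when $t-t_0\le\tau^2/(2C)$, and the first otherwise. This gives $X(t)\le C\tau^{-3}$, and therefore $\eta X(t)\le C\tau\le c_2/2$ for small $\tau$.

By continuity, $X\le C\tau^{-3}$ on all of $[t_0,T)$. This contradicts $X(t)\to\infty$. Hence $B(t)\to\infty$ as $t\to T^*$, and the proof of the theorem is complete. ∎
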